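\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks,allcolors=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem*{question}{Question}
\newcommand{\R}{\mathbb R}
\newcommand{\Hn}{\mathcal H^{n-1}}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}

\title[Non-minimizing quasilinear Bernoulli free boundaries]
{Unique continuation and finite Hausdorff measure for non-minimizing quasilinear Bernoulli free boundaries}
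\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35R35, 35J62, 35B60, 28A75}

\begin{document}

\begin{abstract}
In 1984, Alt, Caffarelli and Friedman developed a regularity theory for minimizers of
$\int F(|\nabla u|^2)+\lambda\one_{\{u>0\}}$, the functional that governs subsonic jets and cavities. Critical points which do not minimize can degenerate at the free boundary. For $F(t)=t$, the size of the degenerate set was a question of Weiss from 2003, and it was answered by Kriventsov and Weiss by means of exact monotonicity formulas for the Laplacian.

We answer the question for every integrand of Alt--Caffarelli--Friedman type, in every dimension. A nonzero Lipschitz variational solution satisfies a doubling inequality at the free boundary and loses no volume in limits. Its whole free boundary is rectifiable and has locally finite $(n-1)$-dimensional measure, and the degenerate points form a null set. No non-degeneracy, stability or smallness of the nonlinearity is assumed. The results apply to limits of classical solutions and of the quasilinear singular perturbation problem.

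The proof uses a family of monotonicity formulas that hold wherever $u$ is small, even if $\nabla u$ is not, and a Weiss-type formula that holds on average over the free boundary.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and setting}

Minimizers of a one-phase free boundary functional grow linearly away from the free boundary, and their regularity theory starts from this fact. General critical points need not do so. A limit of smooth solutions may vanish faster than linearly at a free boundary point, and the volume term of the energy could drop in the limit. For the Laplacian, the problem of controlling this degeneration goes back to Weiss \cite{W03} and was solved by Kriventsov and Weiss \cite{KW}. We consider its quasilinear form.

\begin{question}
Let $u\not\equiv0$ be a limit of solutions of the quasilinear Bernoulli problem. Does its whole free boundary have locally finite $(n-1)$-dimensional measure, and which equation does $u$ satisfy across it?
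\end{question}

\subsection{The quasilinear Bernoulli problem}
Let $n\ge2$ and $\lambda>0$, and assume that
\begin{equation}\label{F}
F\in C^{2,1}_{\rm loc}([0,\infty)),\qquad F(0)=0,\qquad F'(0)=1,\qquad F''\ge0 .
\end{equation}
After division by $F'(0)$, this includes the integrands of Alt, Caffarelli and Friedman \cite{ACF84}. For a plane subsonic flow with stream function $u$, the derivative $F'$ is proportional to the reciprocal of the density, and $F''\ge0$ says that the density falls as the speed rises \cite{ACF85}.

Put $\Lambda(t)=2tF'(t)-F(t)$. Since $\Lambda'\ge1$, there is a unique $q>0$ with $\Lambda(q^2)=\lambda$. Smooth critical points of $\int F(|\nabla u|^2)+\lambda\one_{\{u>0\}}$ solve
\begin{equation}\label{BP}
\dv\big(F'(|\nabla u|^2)\nabla u\big)=0\quad\text{in }\{u>0\},\qquad |\nabla u|=q\quad\text{on }\partial\{u>0\}.
\end{equation}
The associated singular perturbation problem is
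\begin{equation}\label{SP}
\dv\big(F'(|\nabla u|^2)\nabla u\big)=\delta^{-1}\beta(u/\delta),\qquad u\ge0,
\end{equation}
where $\beta$ is Lipschitz, positive on $(0,1)$ and zero elsewhere, with $\int\beta=\lambda/2$.

\subsection{Variational solutions}
The following class, modelled on \cite{W03,KW}, contains the limits of both problems. We fix $L>0$ throughout.

\begin{definition}
A \emph{variational solution} in an open set $\Omega\subset\R^n$ is a pair $(u,\chi)$ with these properties.
\begin{enumerate}
\item The function $u\ge0$ is locally Lipschitz, $|\nabla u|\le L$, and $\dv(F'(|\nabla u|^2)\nabla u)=0$ weakly in $\{u>0\}$.
\item The function $\chi:\Omega\to\{0,1\}$ is measurable, and $\chi=1$ a.e.\ in $\{u>0\}$.
\item For every $\phi\in C_c^1(\Omega;\R^n)$,
\begin{equation}\label{DV}
\int\big(F(|\nabla u|^2)+\lambda\chi\big)\dv\phi-2F'(|\nabla u|^2)\,\nabla u\cdot D\phi\,\nabla u\,dx=0 .
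\end{equation}
\end{enumerate}
Its free boundary is $\Gamma=\Omega\cap\partial\{u>0\}$. A point $y\in\Gamma$ is \emph{degenerate} if $u(y+rx)/r\to0$ along some sequence $r\to0$.
\end{definition}

Classical solutions of \eqref{BP} with $|\nabla u|\le L$ are variational solutions, with $\chi=\one_{\{u>0\}}$. So is $(|v|,1)$ for every solution $v$ of the interior equation with $|\nabla v|\le L$. Thus wedges $\alpha|x_n|$ of arbitrarily small slope occur, and so do degenerate points.

\section{Main results and overview of the approach}

\subsection{Main results}
In the three theorems, $F$ satisfies \eqref{F} and $\Omega$ is connected.

\begin{maintheorem}\label{A}
Let $(u,\chi)$ be a variational solution with $u\not\equiv0$. Then $\chi=\one_{\{u>0\}}$ almost everywhere. If $\Omega=B_4$ and $\sup_{B_1}u\ge m>0$, then
\begin{equation}\label{doubling}
\sup_{B_{2r}(y)}u\le C\sup_{B_r(y)}u\qquad\text{for }y\in\Gamma\cap B_2,\ 0<r\le\tfrac12,
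\end{equation}
where $C=C(n,F,\lambda,L,m)$.
\end{maintheorem}

The set $\{u>0\}$ then has locally finite perimeter. We write $\Gamma^*$ for its reduced boundary.

\begin{maintheorem}\label{B}
Let $(u,\chi)$ be a variational solution with $u\not\equiv0$. Then $\Gamma$ is countably $(n-1)$-rectifiable and has locally finite $\Hn$-measure. For $\Hn$-a.e.\ $y\in\Gamma$ there is a unit vector $\nu$ such that, locally uniformly as $r\to0$,
\[
\frac{u(y+rx)}r\longrightarrow
\begin{cases}
q\,(x\cdot\nu)^+&\text{if }y\in\Gamma^*,\\
\alpha(y)\,|x\cdot\nu|\ \text{ with }\alpha(y)>0&\text{if }y\notin\Gamma^*.
\end{cases}
\]
In particular the degenerate points form an $\Hn$-null set. Moreover,
\begin{equation}\label{measure}
\dv\big(F'(|\nabla u|^2)\nabla u\big)=qF'(q^2)\,\Hn|_{\Gamma^*}+2\alpha F'(\alpha^2)\,\Hn|_{\Gamma\setminus\Gamma^*}.
\end{equation}
If $\Omega=B_4$ and $\sup_{B_1}u\ge m>0$, then $\Hn(\Gamma\cap B_1)\le C(n,F,\lambda,L,m)$.
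\end{maintheorem}

\begin{maintheorem}\label{C}
Let $u_k\to u\not\equiv0$ locally uniformly in $\Omega$, with $|\nabla u_k|\le L$. Assume that either
\begin{enumerate}
\item[(a)] $(u_k,\chi_k)$ are variational solutions, for instance classical solutions of \eqref{BP}, or
\item[(b)] $u_k$ solves \eqref{SP} with $\delta=\delta_k\to0$, and $\chi_k=\frac2\lambda\int_0^{u_k/\delta_k}\beta$.
\end{enumerate}
Then $u_k\to u$ in $H^1_{\rm loc}$ and $\chi_k\to\one_{\{u>0\}}$ in $L^1_{\rm loc}$. The pair $(u,\one_{\{u>0\}})$ is a variational solution, so Theorem \ref{B} applies to it.
\end{maintheorem}

\begin{remark}
For $F(t)=t$, the identification of $\chi$, the rectifiability and finite measure of $\Gamma$, and \eqref{measure} are the main theorem of \cite{KW}. To our knowledge the identification of $\chi$ and the finiteness of the measure were not known for any nonlinear $F$.
\end{remark}

\begin{remark}
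The bound for $\Hn(\Gamma\cap B_1)$ must depend on $m$, as the examples $u=|v|$ with $v$ harmonic, small and highly oscillating show. The proofs use that the integrand is isotropic, nondegenerate at $\nabla u=0$, and convex in $|\nabla u|^2$. They do not cover the $p$-Laplacian, the area integrand or anisotropic integrands.
\end{remark}

\subsection{Ideas of the proof}
When $F$ is nonlinear, the derivative of the Weiss energy contains a cross term with the factor $F'(|\nabla u|^2)-1$, which has no sign. This factor need not be small near a degenerate point, since classical pieces of the free boundary, on which $|\nabla u|=q$, may be nearby. Near a wedge of small slope the factor is small, but it has the same size on all scales, so the naive error is not summable.

We proceed in three steps. First, for each homogeneity $k\ge2$ we find a functional that is exactly monotone as long as $\sup_{B_r}u\le\kappa r/k$. Where $u$ is not small, we use instead the bound $\int u|D^2u|^2<\infty$, which says that most balls of definite amplitude are nearly one-dimensional. Together these give Theorem \ref{A}.

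Second, once doubling is known, the frequency is almost monotone wherever it stays above $1+\eps$. A counting argument confines such points to a thin set.

Third, near frequency one we linearize $F$ at the current slope. The errors are then controlled by the tangential part of the Dirichlet energy, and this part is controlled by the Weiss deficit \emph{at neighbouring centres}. So the Weiss energy is monotone on average with respect to $\mu=\dv(F'(|\nabla u|^2)\nabla u)$. This yields an $L^1(\mu)$ bound for the reciprocal of the smallest slope seen at a point, which in turn bounds $\Hn(\Gamma)$. No Reifenberg theorem is needed.

\subsection{History and background}
Minimizers were studied by Alt and Caffarelli \cite{AC} for the Laplacian and in \cite{ACF84,ACF85} for quasilinear equations. De Rosa, Neumayer and Yu \cite{DNY} recently estimated the singular set of minimizers for general convex integrands, and showed that Weiss-type formulas fail in that generality. Karakhanyan \cite{Ka} has a monotonicity formula for a special class of integrands.

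Variational solutions were introduced by Weiss \cite{W98,W03}. The frequency formula at points of highest density is due to V\u arv\u aruc\u a and Weiss \cite{VW}, and \cite{KW} combines it with the method of Naber and Valtorta \cite{NV}. For quasilinear singular perturbation problems, see Danielli, Petrosyan and Shahgholian \cite{DPS} and Mart\'inez and Wolanski \cite{MW}. The regularity theorem of \cite{MW} assumes non-degeneracy.

Du and Yang \cite{DY} proved quasilinear Weiss and frequency formulas at stagnation points of compressible gravity waves, assuming pointwise decay of $\nabla u$. We use three of their devices: the convexity proof of Lemma \ref{basic}(ii); the isoperimetric proof of Lemma \ref{basic}(iii), for which they refer to McCurdy \cite{Mc}; and the absorption of the cross term by the integral of $tF'-F$ in Proposition \ref{mono}. The weight in Section \ref{s4} is that of Kukavica \cite{Ku}. The counting argument in Section \ref{s5} is due to Cheeger and Naber \cite{CN}, and Lemma \ref{spread} is in the spirit of the subspace approximation theorem of \cite{NV}. Estimates like Lemma \ref{hess} appear for $p$-harmonic functions in the work of Lewis and Vogel \cite{LV}.

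\section{Notation and preliminaries}

Until Section \ref{s43}, constants depend only on $n,F,\lambda,L$. We write
\[
t=|\nabla u|^2,\quad a=F'(t),\quad X=a\nabla u,\quad \mu=\dv X,\quad Z=\{\chi=0\},\quad e=F(t)-\lambda\one_Z .
\]
Subscripts $i,j,n$ on $u$ denote derivatives. Condition \eqref{DV} reads
\begin{equation}\label{stress}
\partial_ie=2\sum_j\partial_j(au_iu_j),\qquad i=1,\dots,n.
\end{equation}
In particular $\chi$ is locally constant in the interior of $\{u=0\}$. The rescalings $(u(y+rx)/r,\chi(y+rx))$ are again variational solutions.

The matrix $\mathsf A=F'(t)I+2F''(t)\nabla u\otimes\nabla u$ satisfies $I\le\mathsf A\le CI$. By standard interior estimates \cite{GT}, $u\in C^{2,\gamma}_{\rm loc}$ in $\{u>0\}$, where $\tr(\mathsf AD^2u)=0$ and $\dv(\mathsf A\nabla u_i)=0$.

Put $g=tF'(t)-F(t)=\int_0^tsF''(s)\,ds$. Since $(F'(t)-1)^2=2\int_0^tF''(s)(F'(s)-1)\,ds$, we have
\begin{equation}\label{g}
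0\le a-1\le Ct,\qquad 0\le g\le Ct^2,\qquad (a-1)^2\le Cg .
\end{equation}
For a ball $B_r(y)\subset\Omega$ let
\[
\av{f}=\frac1{c_nr^{n+2}}\int_{B_r(y)}f,\quad c_n=\int_{B_1}x_1^2,\qquad
W(y,r)=\av{u^2},\qquad\theta(y,r)=\frac1r\sup_{B_r(y)}u .
\]
We often omit the centre. The wedge $\alpha|x_n|$ has $W(0,r)=\alpha^2$.

\begin{lemma}\label{basic}
Let $(u,\chi)$ be a variational solution.
\begin{enumerate}
\item[(i)] $\mu$ is a nonnegative Radon measure carried by $\Gamma$, and $\int X\cdot\nabla(u\psi)=0$ for every Lipschitz $\psi$ with compact support. If $B_{2r}(y)\Subset\Omega$, then
\[
\theta(r)^2+r^{-n}\!\int_{B_r}t\le CW(2r)\le C\theta(2r)^2,\quad
\mu(B_r)\le C\min\Big\{r^{n-1}\theta(2r),\ \frac1r\int_{B_{2r}}|\nabla u|\Big\}.
\]
\item[(ii)] $\chi\in BV_{\rm loc}(\Omega)$ and $|D\chi|\le C\mu$.
\item[(iii)] If $y\in\Gamma$ and $B_r(y)\subset\Omega$, then $\int_{B_r(y)}\chi\ge cr^n$.
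\item[(iv)] There are $c_0,\theta_0>0$ such that, if $y\in\Gamma$, $B_{4r}(y)\Subset\Omega$ and $\theta(4r)\le\theta_0$, then
$|Z\cap B_r|\le C|\{|\nabla u|>c_0\}\cap B_{2r}|$. Hence $|Z\cap B_r|\le Cr^n\theta(4r)^2$, with no condition on $\theta(4r)$.
\item[(v)] A sequence of variational solutions with $u_k$ locally bounded has a subsequence converging to a variational solution. The $u_k$ converge locally uniformly, in $H^1_{\rm loc}$, and in $C^2_{\rm loc}$ on the positivity set of the limit. The $\chi_k$ converge in $L^1_{\rm loc}$.
\end{enumerate}
\end{lemma}

The proof is in Appendix \ref{app}. We shall also use the density theorem \cite[Theorem 2.56]{AFP}: if $\nu$ is a Radon measure and $\limsup_{r\to0}r^{1-n}\nu(B_r(y))\ge\tau>0$ on a Borel set $S$, then $\Hn(S)\le C\tau^{-1}\nu(S)$.

\begin{lemma}\label{hess}
For $0\le\zeta\in C_c^2(\Omega)$ we have $\int_{\{u>0\}}\zeta u|D^2u|^2\le C\int|\nabla\zeta|+u|D^2\zeta|$.
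\end{lemma}

\begin{proof}
In $\{u>0\}$,
\[
\dv\big((X\cdot\nabla)X\big)=\tr\big((\mathsf AD^2u)^2\big)\ge|D^2u|^2,\qquad
\nabla u\cdot(X\cdot\nabla)X=\tfrac12X\cdot\nabla\Lambda(t).
\]
Let $h$ be smooth and convex, zero near $0$, with $0\le h'\le1$. Integrating by parts twice,
\[
\int\zeta h(u)|D^2u|^2\le\frac12\int\Lambda(t)\,X\cdot\nabla\big(\zeta h'(u)\big)+\sum_j\int X_j\,X\cdot\nabla\big(h(u)\partial_j\zeta\big).
\]
The only term that is not obviously bounded contains the nonnegative function $\zeta h''(u)X\cdot\nabla u$. Its integral equals $-\int h'(u)X\cdot\nabla\zeta$, by the equation. Now let $h(u)$ increase to $u$.
\end{proof}

We call a variational solution in $\R^n$ \emph{planar} if $\Gamma\ne\emptyset$ and $D^2u=0$ in $\{u>0\}$. Each component of $\{u>0\}$ is then a half-space. So, after a rotation, $u$ and $\chi$ depend only on $x_n$, and by \eqref{stress} the function $2au_n^2-e$ is constant. It equals $\Lambda(\alpha^2)>0$ on a component of slope $\alpha$, and $\lambda\one_Z$ in the interior of $\{u=0\}$. Therefore
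\begin{equation}\label{planar}
\text{$\chi=\one_{\{u>0\}}$ a.e., and either $u=\alpha|x_n-b|$, or $|Z|>0$ and all slopes equal $q$.}
\end{equation}
A ball $B_r(y)$ is \emph{$\eta$-planar} if $B_{r/\eta}(y)\Subset\Omega$ and
\[
\int_{B_{r/\eta}(y)\cap\{u>\eta r\}}u|D^2u|^2\le\eta r^{n-1}.
\]

\begin{lemma}\label{pack}
\textup{(i)} Consider a sequence of variational solutions and $\eta_k$-planar balls $B_{r_k}(y_k)$ with $\eta_k\to0$, $\dist(y_k,\Gamma_k)\le r_k$ and $\inf_k\theta(y_k,2r_k)>0$. Then the rescalings subconverge to a planar solution.

\textup{(ii)} Let $B_4\subset\Omega$, $r_0\le1$ and $0<r_{j+1}\le r_j/2$. Let $\mathcal P_j\subset B_1$ be an $r_j$-separated set of points $y$ such that $\dist(y,\Gamma)\le r_j$ and $B_{r_j}(y)$ is not $\eta$-planar. Then $\sum_jr_j^{n-1}\#\mathcal P_j\le C(\eta)$.
\end{lemma}

\begin{proof}
Part (i) follows from Lemma \ref{basic}(v). In (ii), the scales $r_j>\eta$ contribute at most $C(\eta)$. For the other scales, $u\le L(1+1/\eta)r_j$ on $B_{r_j/\eta}(y)$. So the sets $B_{r_j/\eta}(y)\cap\{u>\eta r_j\}\subset B_2$ have overlap at most $C(\eta)$, and Lemma \ref{hess} applies.
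\end{proof}

\section{A monotonicity formula for small solutions}\label{s4}

\subsection{The basic identities}
Fix a centre $y$, and put $z=(x-y)\cdot\nabla u$ and $\varphi=\frac12(r^2-|x-y|^2)^+$. Note that $\av\varphi=1$. A dot denotes $r\,d/dr$. Define
\[
E=\av{e\varphi},\qquad J=\av{at\varphi},\qquad P=\av{g\varphi},\qquad G=J-E=P+\lambda\av{\one_Z\varphi}\ge P\ge0 .
\]
Lemma \ref{basic}(i) with $\psi=\varphi$ gives $J=\av{auz}$. The field $\phi=(x-y)\varphi$ in \eqref{DV} gives
\[
\int_{B_r}e\,(n\varphi-|x-y|^2)=2\int_{B_r}a\,(t\varphi-z^2).
\]
Since $\dot\varphi=2\varphi+|x-y|^2=r^2$ in $B_r$, it follows that
\begin{equation}\label{der}
\dot E=2\av{az(z-u)},\qquad\dot W=2\av{u(z-u)},\qquad\dot P=r^2\av g-(n+2)P .
\end{equation}
Using $E=\av{auz}-G$, we obtain for every real $k$
\begin{equation}\label{kid}
\dot E-k\dot W-2(k-1)(E-kW)=2\av{(az-ku)(z-ku)}+2(k-1)G .
\end{equation}
Since $a\ge1$, we also have the pointwise bound
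\begin{equation}\label{young}
2(az-ku)(z-ku)\ge(z-ku)^2-k^2(a-1)^2u^2 .
\end{equation}

\begin{proposition}\label{mono}
For $k\ge2$ let $M_k=E+\frac1{n+4}P-kW$. There is $\kappa>0$, independent of $k$, such that $r^{2-2k}M_k(r)$ is nondecreasing on every interval of radii on which $k\theta(r)\le\kappa$.
\end{proposition}

\begin{proof}
By \eqref{g}, $\av{(a-1)^2u^2}\le C\theta^2r^2\av g$. So \eqref{der}, \eqref{kid} and \eqref{young} give
\[
\dot M_k-2(k-1)M_k\ge\Big(\frac1{n+4}-Ck^2\theta^2\Big)r^2\av g+\Big(2(k-1)-\frac{n+2k}{n+4}\Big)P\ge0 .\qedhere
\]
\end{proof}

The next lemma says that a solution of very high frequency reaches a definite size within one dyadic scale.

\begin{lemma}\label{growth}
There is $\theta_1>0$ with the following property. If $u(y)=0$, $B_{2\rho}(y)\Subset\Omega$, $k\ge2$, $M_k(\rho)\ge0$ and $k\theta(\rho)\ge\kappa$, then $\theta(2\rho)\ge\theta_1$.
\end{lemma}

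\begin{proof}
Scale to $\rho=1$. We may assume $\theta(2)<\kappa/4$. For $1\le r\le2$ put
\[
S(r)=\sup_{B_r}u,\qquad h(r)=\int_{B_r}u^2,\qquad I(r)=\int at\varphi=\int_{B_r}auz .
\]
The number $k'=\kappa/S(r)$ lies in $[2,k]$, and $k'\theta\le\kappa$ on $[1,r]$. As $M_{k'}(1)\ge M_k(1)\ge0$, Proposition \ref{mono} gives $M_{k'}(r)\ge0$. Hence $J\ge k'W$, that is, $I\ge\kappa h/S>0$.

Since $I'=r\int_{B_r}at$, the Cauchy--Schwarz inequality gives $I^2\le ChI'$, so $I'\ge cI/S$. The Lipschitz bound and $u(y)=0$ give $S^{n+2}\le Ch\le CSI$. Therefore $I'\ge cI^{n/(n+1)}$ on $[1,2]$, and $c\le I(2)\le CS(2)$.
\end{proof}

\subsection{Unique continuation}

\begin{proposition}\label{ucp}
If $\Omega$ is connected and $u\not\equiv0$, then $\chi=\one_{\{u>0\}}$ a.e.
\end{proposition}

\begin{proof}
\emph{Step I.} Suppose that $\overline{B_4}\subset\Omega$, that $0\in\Gamma$, and that $y\in B_1$ is a density point of $\{u=0,\ \chi=1\}$. We claim that $d=\dist(y,\{u>0\})$ is positive and that $\theta(y,2d)\ge\theta_1$.

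By Lemma \ref{basic}(i), $\theta(r/2)^2\le CW(r)=o(1)\theta(r)^2$ as $r\to0$. So $\theta(r)$ vanishes to infinite order. The same is true of $|Z\cap B_r(y)|$, by Lemma \ref{basic}(ii) and the relative isoperimetric inequality. Hence $r^{2-2k}M_k(r)\to0$ for every $k$.

For large $k$ let $\rho_k\le1$ be the least radius with $k\theta(\rho_k)=\kappa$. Proposition \ref{mono} gives $M_k(\rho_k)\ge0$, and Lemma \ref{growth} gives $\theta(2\rho_k)\ge\theta_1$. Since $\rho_k\to d$ and $\theta(0+)=0$, the claim follows.

\emph{Step II.} Let $\mathcal O$ be the open set of points near which $u=0$ and $\chi=1$ a.e. By Step I, no point of $\Gamma$ is a density point of $\{u=0,\ \chi=1\}$. So it suffices to show that $\mathcal O=\emptyset$.

Suppose not. Then $\Omega\cap\partial\mathcal O$ is nonempty, and it is contained in $\Gamma$. Rescale so that $0\in\partial\mathcal O$ and $\overline{B_4}\subset\Omega$, and write $d(y)=\dist(y,\Gamma)$. If $y\in\mathcal O\cap B_1$ and $r/2<d(y)\le r$, then $\theta(y,2r)\ge\theta_1/2$ by Step I, while $u=0$ and $\chi=1$ on $B_{r/2}(y)$. By Lemma \ref{pack}(i) and \eqref{planar}, there is a fixed $\eta>0$ such that no such ball $B_r(y)$ is $\eta$-planar. Applying Lemma \ref{pack}(ii) with $r_j=2^{-j}$, we get
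\[
\int_{\mathcal O\cap B_1}\frac{dy}{d(y)}<\infty .
\]
Now take a small ball in $\mathcal O\cap B_1$ and a translate of it in $\{u>0\}\cap B_1$, and join corresponding points by segments. Each segment leaves $\mathcal O$ at a point of $\Gamma$, so $\one_{\mathcal O}/d$ is not integrable on it. This contradicts Fubini's theorem.
\end{proof}

\subsection{Doubling}\label{s43}
\emph{From here until the end of Section \ref{s7}, $\Omega=B_4$ and $\sup_{B_1}u\ge m$, and constants may also depend on $m$.} In arguments by contradiction, the solution varies within this class.

\begin{proposition}\label{dbl}
Inequality \eqref{doubling} holds.
\end{proposition}

\begin{proof}
Let $y\in\Gamma\cap B_2$, $r\le1$ and $\tau,s\in(0,1)$. We first note that
\begin{equation}\label{soft}
\theta(y,r)\ge c(r),\qquad\text{and}\qquad\theta(y,r)\ge\tau\ \Longrightarrow\ \theta(y,sr)\ge c(\tau,s).
\end{equation}
If either statement failed, Lemma \ref{basic}(iii) and (v) would give a nonzero limit solution that vanishes on a ball in which $\chi\not\equiv0$. This contradicts Proposition \ref{ucp}.

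Take $k\ge2$ so large that $k\theta(1/2)\ge\kappa$. Suppose that $M_k(r)\ge0$ for some $r\le1/2$. Let $\rho\ge r$ be the least radius with $k\theta(\rho)\ge\kappa$. Then $M_k(\rho)\ge0$ by Proposition \ref{mono}, and $\theta(2\rho)\ge\theta_1$ by Lemma \ref{growth}. Now \eqref{soft} gives $W(\rho)\ge c\theta(\rho/2)^2\ge c$, and so $k\le J(\rho)/W(\rho)\le C$. Hence we can fix $k$ such that $M_k<0$ on $(0,1/2]$. Then $M_{k+1}\le-W$ there.

Let $r\le1/2$. If $(k+1)\theta>\kappa$ somewhere in $[r/16,r]$, then $\theta(r)\ge c$, and \eqref{soft} gives $\theta(r/4)\ge c\ge c\theta(r/2)$. Otherwise Proposition \ref{mono} and Lemma \ref{basic}(iv) give
\[
c\,\theta(r/2)^2\le16^{-2k}W(r)\le-M_{k+1}(r/16)\le C\theta(r/4)^2 .
\]
This proves \eqref{doubling} for radii up to $1/8$. Larger radii are covered by \eqref{soft}.
\end{proof}

Fix $r_0=1/100$. By doubling, $W$ is comparable to $\theta^2$, and there is $C_0\ge2$ such that
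\begin{equation}\label{comp}
W(y',r')\le C_0W(y,r)\quad\text{if }y,y'\in\Gamma\cap B_2,\ \ r,r'\le\tfrac12,\ \ |y-y'|\le32r,\ \ \tfrac1{32}\le\tfrac{r'}r\le32 .
\end{equation}
With Lemma \ref{basic}, this gives for $y\in\Gamma\cap B_2$ and $r\le r_0$
\begin{equation}\label{size}
r^{-n}\int_{B_{16r}(y)}t+|E|\le CW,\qquad\mu(B_{4r}(y))\le CW^{1/2}r^{n-1}.
\end{equation}
The last bound can be reversed on suitable scales.

\begin{lemma}\label{lower}
For $y\in\Gamma\cap B_2$ and $r\le r_0$ there is $\rho\le r$ with $W(y,\rho)\ge W(y,r)$ and $\mu(B_\rho(y))\ge cW(y,\rho)^{1/2}\rho^{n-1}$.
\end{lemma}

\begin{proof}
Scale to $r=1$, and suppose that $\mu(B_1)\le\eta W(1)^{1/2}$. Let $h$ solve the linear equation $\dv(a\nabla h)=0$ in $B_1$, with $h=u$ on $\partial B_1$. Then $u\le h\le\theta(1)$, and
\[
\int a|\nabla(h-u)|^2=\int(h-u)\,d\mu\le C\eta W(1).
\]
By Moser's Harnack inequality and doubling, $h\ge cW(1)^{1/2}$ on $B_{1/2}$. Hence $\|u\|_{L^2(B_s)}\ge(cs^{n/2}-C\eta^{1/2})W(1)^{1/2}$ for $s\le1/2$. Fixing first $s$ and then $\eta$ small, we get $W(s)\ge2W(1)$. As $W$ is bounded, this step can be repeated only finitely often.
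\end{proof}

\section{Points of high frequency}\label{s5}

For $y\in\Gamma\cap B_2$ and $r\le r_0$, define the frequency $N=E/W$ and the deficit $Q=\av{(z-Nu)^2}/W$. By \eqref{size}, $|N|\le C$. By \eqref{g} and \eqref{size}, $\av{(a-1)^2u^2}\le CW^2$ and $|\av{(a-1)uz}|\le CW^{3/2}$. So \eqref{kid} and \eqref{young} with $k=N(r)$, together with \eqref{der}, give
\begin{align}
\dot N&\ge Q-CW\qquad\text{whenever }N\ge1,\label{Ndot}\\
\frac{\dot W}{2W}&=N-1+\frac GW+O(W^{1/2}).\label{Wdot}
\end{align}

\begin{proposition}\label{high}
For each $\eps\in(0,1)$ there are $w_1(\eps)>0$ and $C_\eps$ with the following property. Let $r\le R\le r_0$, and let $S$ be the set of $y\in\Gamma\cap B_2\cap B_{3R}(x)$ such that $N(y,r)\ge1+\eps/2$ and $W(y,\cdot)\le w_1$ on $[r,R]$. Then $N(y,R)\ge1+\eps/4$ for all $y\in S$, and $S$ is covered by $C_\eps(R/r)^{n-3/2}$ balls of radius $r$.
\end{proposition}

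\begin{proof}
\emph{Step I: the frequency stays high.} Let $y\in S$, and let $[r,r']\subset[r,R]$ be the largest interval on which $N\ge1+\eps/4$. If $w_1$ is small, \eqref{Wdot} gives $\dot W\ge\eps W/4$ there. So $\int_r^{r'}W\,d\rho/\rho\le4w_1/\eps$, and \eqref{Ndot} gives
\[
N(r')\ge1+\eps/2-Cw_1/\eps>1+\eps/4 .
\]
Hence $r'=R$, and \eqref{Ndot} also gives $\int_r^RQ(y,\rho)\,d\rho/\rho\le C$.

\emph{Step II: pinched points lie near a plane of codimension two.} Fix $s\in(0,1/4)$, and let $8\rho\le r_0$. Call $y\in\Gamma\cap B_2$ \emph{$\rho$-pinched} if $W\le w_1$, $N\ge1+\eps/4$ and $Q\le\eta$ at some radius in $[4\rho,8\rho]$. We claim that, if $\eta$ and $w_1$ are small, the $\rho$-pinched points in any ball of radius $\rho$ lie within distance $s\rho$ of an affine $(n-2)$-plane.

Suppose this fails along a sequence with $\eta,w_1\to0$, and rescale the ball to $B_1$. There are then pinched points $y_1,\dots,y_n$, each at distance more than $s$ from the affine span of the previous ones. The functions $v_k=u_k/W(y_1,1)^{1/2}$ are bounded in $H^1(B_2)$, and their $L^2(B_2)$ norms are bounded below. Along a subsequence, $v_k\to v\ge0$ in $L^2(B_2)$ with $v\not\equiv0$, the points converge to affinely independent points, and
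\[
(x-y_i)\cdot\nabla v_k\to d_iv\quad\text{strongly in }L^2(B_2),\qquad d_i\ge1+\eps/4 .
\]
Let $\Pi$ be the hyperplane through the limit points. Off $\Pi$ the vectors $x-y_i$ form a basis, so $\nabla v_k$ converges strongly in $L^2_{\rm loc}(B_2\setminus\Pi)$. Also $a_k\to1$ in measure, by \eqref{size}. Hence Lemma \ref{basic}(i) gives $\dv(v\nabla v)=|\nabla v|^2$ off $\Pi$.

Choose coordinates with $y_1=0$ and $\Pi=\{x_n=0\}$. The limit relations become $\nabla'v=bv$ and $x_n\partial_nv=(d_1-b\cdot x')v$, with a constant $b\in\R^{n-1}$. On each side of $\Pi$, $v$ is therefore smooth, and either zero or positive. Where it is positive, cross-differentiating $\log v$ gives $b=0$, so $v=c|x_n|^{d_1}$. As $d_1>1$, this contradicts $v\Delta v=0$.

\emph{Step III: counting.} We may assume $r\le R/2$. Let $\rho_i=s^iR/8$, and let $l$ be the last index with $4\rho_l\ge r$. By Step I, each $y\in S$ is $\rho_i$-pinched for all but at most $p=\lceil C/\eta\rceil$ of the indices $0\le i\le l$. Sort the points of $S$ by their set of exceptional indices. There are at most $(l+2)^p$ classes.

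For a fixed class, the part lying in a ball of radius $\rho_i$ is covered by $C_ns^{2-n}$ balls of radius $\rho_{i+1}$ if $i$ is not exceptional, and by $C_ns^{-n}$ such balls in any case. So $S$ is covered by
\[
C(l+2)^ps^{-2p}(C_ns^{2-n})^{l+1}
\]
balls of radius $\rho_{l+1}<r$. We choose $s$ with $C_n\le s^{-1/4}$ and use $s^{-l}\le R/r$.
\end{proof}

\section{Estimates near a wedge}

In this section $y\in\Gamma\cap B_{3/2}$, $r\le r_0$, and $W=W(y,r)\le w_2$ for a small constant $w_2$. Define
\begin{gather*}
\Phi=E-F(W),\qquad D(y,r)=\av{(z-u)^2},\\
T(y,r)=\min_{|\nu|=1}r^{-n}\int_{B_{8r}(y)}|\nabla u-(\nu\cdot\nabla u)\nu|^2 .
\end{gather*}
All three vanish on wedges. By \eqref{size}, $D+T\le CW$. The functions $r^{n+2}D$ and $r^nT$ are nondecreasing in $r$. In the proofs we scale to $y=0$ and $r=1$, take the minimizing $\nu$ to be $\mathbf e_n$, and write $\nabla'$ for the gradient in $x_1,\dots,x_{n-1}$.

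\begin{lemma}\label{tilt}
Let $\bar t$ be the mean of $t$ over $B_{2r}(y)$. Then
\begin{gather}
|Z\cap B_{2r}(y)|+\int_{B_{2r}(y)}(t-\bar t)^2\le Cr^nT,\label{t1}\\
\dot\Phi\ge D-CWT,\label{t2}\\
|N(y',r)-1|\le C\Big(\frac{D(y',r)}W\Big)^{1/2}+\frac{CT}W+CW^{1/2}\qquad\text{for }y'\in\Gamma\cap B_r(y).\label{t3}
\end{gather}
\end{lemma}

\begin{proof}
\emph{Step I: large gradients.} Let $\zeta$ be a cutoff function for $B_6$ in $B_8$. For $i<n$, test $\dv(\mathsf A\nabla u_i)=0$ with $u_i\zeta^2((u-s)^+)^2$ and let $s\to0$. This gives $\int_{B_6}u^2|\nabla u_i|^2\le CT$. The equation bounds $u_{nn}$ by the other second derivatives, so
\[
\int_{B_6\cap\{u>0\}}u^2|D^2u|^2\le CT .
\]
Put $\vartheta=\sup_{B_8}u\le CW^{1/2}$ and $f=(|\nabla u|-\vartheta)^+$. Let $\xi=\xi_0(|x|-u/\vartheta)$, where $\xi_0$ is smooth and nonincreasing, equal to $1$ on $(-\infty,4]$ and to $0$ on $[5,\infty)$. Then $\xi=1$ on $B_4$ and $\xi=0$ outside $B_6$. On $\{f>0\}$,
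\[
X\cdot\nabla\xi=a\,\xi_0'\,\Big(\frac x{|x|}\cdot\nabla u-\frac{|\nabla u|^2}\vartheta\Big)\ge0 .
\]
So testing $\dv X=0$ with $(u-s)^+f^2\xi$ and letting $s\to0$ gives $\int\xi f^2t\le C\int\xi uf|\nabla u||D^2u|$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{big}
\int_{B_4\cap\{t>4\vartheta^2\}}t^2\le CT .
\end{equation}
For small $w_2$ we have $2\vartheta\le c_0$ and $\theta(8)\le\theta_0$. Lemma \ref{basic}(iv) then gives $|Z\cap B_2|\le CT$.

\emph{Step II: oscillation of $t$.} We have
\begin{equation}\label{Tnn}
2au_n^2-e=\Lambda(t)-2a|\nabla'u|^2+\lambda\one_Z .
\end{equation}
So \eqref{stress} and Step I show that $\nabla'F(t)$ and $\partial_n\Lambda(t)$ have norm at most $CT^{1/2}$ in $H^{-1}(B_2)$. For $H=F$ and $H=\Lambda$ we have $H'(0)=1$, and therefore
\[
|H(t)-H(\bar t)-(t-\bar t)|\le C(t+\bar t)|t-\bar t|\le CW|t-\bar t|+Ct\one_{\{t>4\vartheta^2\}} .
\]
Ne\v cas' inequality \cite{Ne} states that $\|t-\bar t\|_{L^2(B_2)}\le C\|\nabla t\|_{H^{-1}(B_2)}$. With \eqref{big} it gives $\|t-\bar t\|_2\le CT^{1/2}+CW\|t-\bar t\|_2$. This proves \eqref{t1}.

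\emph{Step III: consequences.} Put $\bar a=F'(\bar t)$. By \eqref{t1},
\[
J=\av{at\varphi}=\bar a\bar t+O(T^{1/2}),\qquad
J=\av{au^2}+\av{au(z-u)}=\bar aW+O\big(T^{1/2}+(WD)^{1/2}\big).
\]
Hence $\av{(t-W)^2}\le C(T+WD)$. By \eqref{der},
\[
\dot\Phi=2\av{a(z-u)^2}+2\av{(a-F'(W))\,u\,(z-u)}\ge\tfrac32D-CW(T+WD),
\]
and \eqref{t2} follows. Finally, at the centre $y'$ we have $|\dot W|\le2(WD)^{1/2}$ by \eqref{der}, and $G\le C\int_{B_2}(t^2+\one_Z)\le C(T+W^2)$ by \eqref{t1}. So \eqref{t3} follows from \eqref{Wdot}.
\end{proof}

Near a wedge, $\dot E$ can be of order $T^{1/2}$, because the linearized operator is not isotropic. We remove this term by averaging over ellipsoids. For a matrix $A>0$ let
\[
\psi_{A,r}(x)=\frac{(r^2-A^{-1}x\cdot x)^+}{2c_nr^{n+2}\sqrt{\det A}},
\]
which has integral one. Let $\mathsf M$ be the mean of $\nabla u\otimes\nabla u$ over $B_r(y)$, and put
\[
A(y,r)=I+2\frac{F''(\tr\mathsf M)}{F'(\tr\mathsf M)}\mathsf M,\qquad\hat E(y,r)=\int e(x)\,\psi_{A(y,r),r}(x-y)\,dx .
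\]

\begin{lemma}\label{hat}
$|\hat E-E|\le CW^2$ and $|\hat E(y,r)-\hat E(y,r/32)|\le CT(y,r)$.
\end{lemma}

\begin{proof}
We have $|A-I|\le CW$, so the kernels are supported in $B_{3/2}$. Also $\int_{B_2}|e|\le CW$, and $A=I$ gives $E$. This proves the first bound.

Let $b=\Lambda'(\bar t)/F'(\bar t)$ and $A_*=\operatorname{diag}(1,\dots,1,b)$. At both radii, \eqref{t1} gives $|\mathsf M-\bar t\,\mathbf e_n\otimes\mathbf e_n|\le CT^{1/2}$, so $|A-A_*|\le CT^{1/2}$. Also $\|e-F(\bar t)\|_{L^1(B_2)}\le CT^{1/2}$. As the kernels have integral one, replacing $A$ by $A_*$ changes $\hat E$ by at most $CT$.

By \eqref{stress},
\[
\Delta'e+\partial_{nn}(2au_n^2-e)=2\sum_{i,j<n}\partial_{ij}(au_iu_j).
\]
The function $\Lambda-bF$ is $C^{1,1}$ and has a critical point at $\bar t$. So \eqref{Tnn} and \eqref{t1} show that $2au_n^2-e-be$ differs from a constant by at most $CT$ in $L^1(B_2)$. Therefore
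\[
\Big|\int e\,(\Delta'+b\,\partial_{nn})\psi\Big|\le CT\|D^2\psi\|_\infty\qquad\text{for }\psi\in C_c^2(B_2).
\]
In the variable $A_*^{-1/2}x$, this operator is the Laplacian, and $\psi_{A_*,1}-\psi_{A_*,1/32}$ is a radial Lipschitz function of mean zero. Its Newtonian potential is thus an admissible $\psi$, with $\|D^2\psi\|_\infty\le C$.
\end{proof}

\begin{lemma}\label{spread}
Either $D(y,16r)\ge cT(y,r)$, or
\[
\mu\big(\{y'\in B_r(y):D(y',16r)\ge cT(y,r)\}\big)\ge cW^{1/2}r^{n-1}.
\]
\end{lemma}

\begin{proof}
We claim that, if $\eta$ and $w_2$ are small and $D(0,16)\le\eta W$, then
\begin{equation}\label{nonconc}
\mu(\{y'\in B_1:\dist(y',V)>\eta\})\ge\eta W^{1/2}
\end{equation}
for every $(n-2)$-dimensional subspace $V$. Otherwise, along a sequence with $\eta,w_2\to0$, the functions $u_k/W^{1/2}$ converge weakly in $H^1(B_1)$ to some $v\ge0$, with $v\not\equiv0$ and $x\cdot\nabla v=v$. Since $a_k\to1$ in $L^2$, $v$ is harmonic in $B_1\setminus V$, where $V$ is the limit subspace. As $V$ has zero capacity, $v$ is harmonic in $B_1$. Then $v$ is linear and nonnegative, so $v=0$, a contradiction.

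If $D(0,16)>\eta W$, the first alternative holds, because $T\le CW$. Otherwise let $\lambda_1\ge\dots\ge\lambda_n$ be the eigenvalues of $\int_{B_8}\nabla u\otimes\nabla u$, so that $T=\lambda_2+\dots+\lambda_n$. Let $V$ be the orthogonal complement of the first two eigenvectors. The function $z-u$ for the centres $0$ and $y'$ differs by $y'\cdot\nabla u$. So for $y'$ in the set in \eqref{nonconc},
\[
\frac{\eta^2T}{n-1}\le\int_{B_8}(y'\cdot\nabla u)^2\le C\big(D(0,16)+D(y',16)\big).
\]
One of the two alternatives follows.
\end{proof}

\section{The measure of the free boundary}\label{s7}

In this section $C$ and $c$ do not depend on the small parameters $\eps$ and $w$.

\subsection{Monotonicity on average}
Let $x\in\Gamma\cap B_1$, $R\le r_0$ and $r_j=32^{-j}R$. A subscript $j$ on $W,N,E,\hat E,T$ means evaluation at radius $r_j$, and $\sigma_j=T_j/W_j\le C$. Define
\begin{gather*}
K_j=\{y\in\Gamma\cap B_R(x):W_i(y)\le w\text{ for }0\le i\le j\},\qquad K(x,R)=\bigcap_jK_j,\\
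U_j=\{y\in\Gamma:\dist(y,K_j)<r_j\},\qquad V_j=\{y\in\Gamma:\dist(y,K_j)<2r_j\}.
\end{gather*}
Then $V_{j+1}\subset U_j\subset V_j\subset B_{3R}(x)$. By \eqref{comp}, $W(y,\cdot)\le Cw$ on $[r_j,R]$ for $y\in V_j$. Put
\[
\Sigma=\sum_{j\ge0}\one_{U_j}W_j^{-1/2}\min\{\sigma_j,\eps\}.
\]

\begin{proposition}\label{main}
For each small $\eps>0$ there is $w(\eps)\in(0,\eps^2]$ such that the following hold for $w\le w(\eps)$.
\begin{enumerate}
\item[(i)] $\int\Sigma\,d\mu\le C_\eps R^{n-1}$. If $N(\cdot,R)<1+\eps/4$ on $\Gamma\cap B_{3R}(x)$, then $\int\Sigma\,d\mu\le C\eps^{1/4}R^{n-1}$.
\item[(ii)] $\Hn(K(x,R))\le C_\eps R^{n-1}$, and $\liminf_{r\to0}W(y,r)>0$ for $\Hn$-a.e.\ $y\in K(x,R)$.
\end{enumerate}
\end{proposition}

\begin{proof}
We take $w$ so small that Proposition \ref{high} and Lemmas \ref{tilt}--\ref{spread} apply on $V_j$ at all radii in $[r_j,R]$. Define the loss $s_j$ and, for $j\ge1$, the gain $p_j$ by
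\[
s_j=\frac{\min\{\sigma_j,\eps\}}{\eps^{3/4}W_j^{1/2}},\qquad
p_j=\frac{d_j}{(\eps+|N_j-1|)^{3/2}W_j^{1/2}},\qquad\text{where }\ d_j=\frac1{W_j}\int_{r_j}^{r_{j-1}}D\,\frac{dr}r\le C .
\]

\emph{Step I: the gain controls the loss on average.} We show that
\begin{equation}\label{gain}
\int_{U_j}s_j\,d\mu\le C\int_{V_j}p_j\,d\mu\qquad(j\ge1).
\end{equation}
Let $y\in U_j$, and let $y'\in\Gamma\cap B_{r_j}(y)\subset V_j$ satisfy $D(y',16r_j)\ge cT_j(y)$. Write $d=d_j(y')$. Since $r^{n+2}D$ is nondecreasing, $D(y',r_j)+D(y',16r_j)\le CW_jd$. So $\sigma_j(y)\le Cd$, and \eqref{t3} gives $|N_j(y')-1|\le C(\sqrt d+\eps)$. Hence
\[
p_j(y')\ge cW_j^{-1/2}\frac d{(\eps+\sqrt d)^{3/2}}\ge cW_j^{-1/2}\eps^{-3/4}\min\{d,\eps\}\ge c\,s_j(y).
\]
By Lemma \ref{spread}, it follows that
\[
s_j(y)\le Cp_j(y)+\frac C{W_j(y)^{1/2}r_j^{n-1}}\int_{B_{r_j}(y)}p_j\,d\mu .
\]
Integrating over $U_j$, and using Fubini's theorem, \eqref{comp} and \eqref{size}, we obtain \eqref{gain}.

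\emph{Step II: one scale.} Put $\Psi_j=F(W_j)-E_j+\eps\hat E_j$. On $V_j$, Lemma \ref{hat} gives $\Psi_j/W_j=1-(1-\eps)N_j+O(\eps^2)$. Thus
\begin{equation}\label{Psi}
\tfrac\eps4W_j\le\Psi_j\le2(\eps+|N_j-1|)W_j\qquad\text{if }N_j<1+\eps/2 .
\end{equation}
Let $j\ge1$. By \eqref{der} and \eqref{size}, $|\dot E|\le C(WD)^{1/2}$. The two bounds of Lemma \ref{hat} therefore give
\[
|\hat E_j-\hat E_{j-1}|\le CW_j\min\{\sigma_{j-1},\sqrt{d_j}+\eps^2\}.
\]
We combine this with the integral of \eqref{t2} over $[r_j,r_{j-1}]$. Using $W_j\le C\eps^2$ and $C\eps\sqrt{d_j}\le d_j/2+C\eps^2$, we get
\begin{equation}\label{step}
\Psi_j-\Psi_{j-1}\ge W_j\big(\tfrac12d_j-C\eps\min\{\sigma_{j-1},\eps\}\big).
\end{equation}
Now define
\[
(b_j,k_j)=\begin{cases}(\Psi_j^{-1/2},\,0)&\text{if }N_j<1+\eps/2,\\(0,\,W_j^{-1/2})&\text{otherwise.}\end{cases}
\]
We claim that on $V_j$
\begin{equation}\label{bell}
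b_{j-1}-b_j\ge c\,p_j-C\eps^{1/4}s_{j-1}-C_\eps(k_{j-1}+k_j).
\end{equation}
If $k_{j-1}=k_j=0$, convexity gives $b_{j-1}-b_j\ge\frac12\Psi_j^{-3/2}(\Psi_j-\Psi_{j-1})$. We insert \eqref{step}, and use the upper bound in \eqref{Psi} for the positive term and the lower bound for the negative term. In the remaining cases \eqref{bell} holds because $b_j+p_j\le C_\eps W_j^{-1/2}$.

\emph{Step III: summation.} By \eqref{comp} and \eqref{size}, a ball of radius $r_j$ contributes at most $Cr_j^{n-1}$ to $\int_{V_j}k_j\,d\mu$. So Proposition \ref{high} gives
\[
\mathcal K:=\sum_{j\ge0}\int_{V_j}k_j\,d\mu\le C_\eps\sum_{j\ge0}(R/r_j)^{n-3/2}r_j^{n-1}\le C_\eps R^{n-1}.
\]
It also gives $\mathcal K=0$ under the extra hypothesis in (i). Moreover $\int_{V_0}(b_0+s_0)\,d\mu\le C\eps^{-1/2}R^{n-1}$.

The sets $V_j$ decrease and $b_j\ge0$, so $\sum_{j=1}^l\one_{V_j}(b_{j-1}-b_j)\le\one_{V_0}b_0$. We sum \eqref{bell}, and use $V_j\subset U_{j-1}$ and \eqref{gain}:
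\[
\sum_{j=0}^l\int_{U_j}s_j\,d\mu\le C\eps^{-1/2}R^{n-1}+C\eps^{1/4}\sum_{j=0}^{l-1}\int_{U_j}s_j\,d\mu+C_\eps\mathcal K .
\]
The sums are finite, so for small $\eps$ the middle term can be absorbed. Multiplying by $\eps^{3/4}$ and letting $l\to\infty$ proves (i).

\emph{Step IV: Hausdorff measure.} Let $f=\sup_j\one_{V_j}W_j^{-1/2}$. By \eqref{Psi}, $W_j^{-1/2}\le Cb_j+k_j$ on $V_j$. By \eqref{bell}, $b_j\le b_0+C_\eps(\Sigma+\sum_i\one_{V_i}k_i)$ there. Hence
\[
\int f\,d\mu\le C_\eps R^{n-1}.
\]
Let $y\in K(x,R)$. If $r_{j+1}<\rho\le r_j$, then $\Gamma\cap B_\rho(y)\subset V_j$, so $f\ge cW(y,\rho)^{-1/2}$ on this set. By Lemma \ref{lower}, $\int_{B_\rho(y)}f\,d\mu\ge c\rho^{n-1}$ for arbitrarily small $\rho$. The density theorem gives $\Hn(S)\le C\int_Sf\,d\mu$ for Borel sets $S\subset K(x,R)$. Since $f$ is finite $\mu$-a.e., both assertions of (ii) follow.
\end{proof}

\subsection{Returns to large amplitude}
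A point may leave the range $W\le w$ and enter it again many times. We show that such returns are rare unless they pass through non-planar balls.

\begin{proposition}\label{finite}
$\Hn(\Gamma\cap B_1)\le C$, and $\liminf_{r\to0}W(y,r)>0$ for $\Hn$-a.e.\ $y\in\Gamma\cap B_1$.
\end{proposition}

\begin{proof}
The parameter $\eps$ will be fixed in Step III. Take $w\le w(\eps)$ with $w<q^2/2$, and put $w_-=w/(4C_0^4)$ and $\rho_j=32^{-j}r_0$. We write $C_*$ for constants that may depend on $\eps$ and $w$.

\emph{Step I: planar balls.} There is $\eta>0$ with the following property. If $y\in\Gamma\cap B_1$, $r\le r_0$, $B_r(y)$ is $\eta$-planar and $w_-/C_0\le W(y,r)\le w$, then
\begin{equation}\label{reg}
\begin{gathered}
\mu(B_{r/5}(y))\ge cw^{1/2}r^{n-1},\\
|N(y',r)-1|<\eps/4\quad\text{and}\quad T(y',r)\le\eps W(y',r)\qquad\text{for }y'\in\Gamma\cap B_{3r}(y).
\end{gathered}
\end{equation}
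Indeed, as $\eta\to0$ the rescalings subconverge to a planar solution, by Lemma \ref{pack}(i). The origin lies on its free boundary, by Lemma \ref{basic}(iii) and \eqref{planar}. Since $W<q^2/2$, the limit is a wedge $\alpha|x_n|$ with $w_-/C_0\le\alpha^2\le w$. At each of its zeros, $T=0$ and $N=F(\alpha^2)/\alpha^2=1+O(\eps^2)$, and $\mu=2\alpha F'(\alpha^2)\Hn|_{\{x_n=0\}}$. This gives \eqref{reg}.

Call $j$ a \emph{bad} index for $y\in\Gamma\cap B_1$ if $j=0$ or $B_{\rho_j}(y)$ is not $\eta$-planar. Let $\mathcal P_j$ be a maximal $\rho_j$-separated set of points for which $j$ is bad. By Lemma \ref{pack}(ii),
\begin{equation}\label{badsum}
\sum_j\rho_j^{n-1}\#\mathcal P_j\le C_* .
\end{equation}
So $\Hn$-almost every point has only finitely many bad indices.

Let $Y=\{y\in\Gamma\cap B_1:\liminf_jW(y,\rho_j)<w_-\}$. On $(\Gamma\cap B_1)\setminus Y$ we have $\liminf_{r\to0}W>0$. By Lemma \ref{lower} and the density theorem, this set has measure at most $C_*$. For $x\in\Gamma\cap B_1$, let $Y(x,i)$ be the set of $y\in Y\cap B_{\rho_i}(x)$ with no bad index $j>i$. Up to a null set, $Y$ is covered by the sets $Y(x,i)$ with $x\in\mathcal P_i$ and $i\ge0$. We call $(x,i)$ a \emph{return} if $w/C_0\le W(x,\rho_i)\le w$.

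\emph{Step II: descents.} Fix $(x,i)$. For $y\in Y(x,i)$, let $R(y)$ be the first radius $\rho_j$ with $j>i$ and $W(y,\rho_j)<w_-$. By Vitali's lemma, $Y(x,i)$ is covered by balls $B_{R_k}(x_k)$, with $x_k\in Y(x,i)$ and $R_k=R(x_k)$, such that the balls $B_{R_k/5}(x_k)$ are disjoint.

At most $C$ of the radii equal $\rho_{i+1}$, and by \eqref{comp} none does if $(x,i)$ is a return. For the other radii $W(x_k,R_k)\ge w_-/C_0$, so \eqref{reg} holds at $(x_k,R_k)$. With \eqref{size} this gives
\begin{equation}\label{desc}
\sum_kR_k^{n-1}\le C\rho_i^{n-1}+Cw^{-1/2}\mu(B_{2\rho_i}(x))\le C\big(1+(W(x,\rho_i)/w)^{1/2}\big)\rho_i^{n-1}.
\end{equation}

\emph{Step III: ascents.} Fix $k$, and use the notation of Proposition \ref{main} for the ball $B_{R_k}(x_k)$. Let $y\in Y(x,i)\cap B_{R_k}(x_k)$ and suppose that $y\notin K(x_k,R_k)$. We have $W_0(y)\le C_0w_-$. Let $h$ be the last index with $y\in K_h$. Then
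\[
4C_0^3w_-=w/C_0\le W_h(y)\le w .
\]
Let $l<h$ be the last index below $h$ with $W_l(y)\le C_0w_-$. For $l\le j\le h$ we have $w_-\le W_j(y)\le w$, so \eqref{reg} holds at $(y,r_j)$.

Let $y'\in\Gamma\cap B_{r_h/5}(y)$. For $l\le j\le h$ we then have $y'\in U_j$, $\sigma_j(y')\le\eps$ and $\frac12\le\hat E_j(y')/W_j(y')\le\frac32$. Moreover $W_l(y')\le C_0^2w_-$ and $W_h(y')\ge4C_0^2w_-$. By Lemma \ref{hat},
\[
cw\le\hat E_h(y')-\hat E_l(y')\le Cw\sum_{j=l}^{h-1}\sigma_j(y').
\]
Hence $\Sigma(y')\ge cw^{-1/2}$, and \eqref{reg} gives $\int_{B_{r_h/5}(y)}\Sigma\,d\mu\ge cr_h^{n-1}$.

By Vitali's lemma, all such points $y$ are covered by sets $Y(x',i')$, where each $(x',i')$ is a return with $i'>i$, and $\sum\rho_{i'}^{n-1}\le C\int\Sigma\,d\mu$. We now use Proposition \ref{main}(i), sum over $k$ and apply \eqref{desc}. The total is at most $C_*\rho_i^{n-1}$ in all cases. If $(x,i)$ is itself a return, then \eqref{reg} holds at every $(x_k,R_k)$, and the total is at most $C\eps^{1/4}\rho_i^{n-1}$. We fix $\eps$ so that $C\eps^{1/4}\le\frac12$.

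\emph{Step IV: iteration.} Repeat Steps II and III in each new set $Y(x',i')$. The sum of $\rho_{i'}^{n-1}$ over the $p$-th generation is at most $C_*2^{-p}\rho_i^{n-1}$, so the points that belong to every generation form an $\Hn$-null set. The remaining points of $Y(x,i)$ lie in countably many sets $K(x_k,R_k)$, with $\sum R_k^{n-1}\le C_*\rho_i^{n-1}$. Proposition \ref{main}(ii) and \eqref{badsum} complete the proof.
\end{proof}

\section{Proofs of the main theorems}

\begin{proof}[Proof of Theorem \ref{A}]
Combine Propositions \ref{ucp} and \ref{dbl}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
We apply Proposition \ref{finite} after rescaling around points of $\Gamma$. This gives the assertions about $\Hn(\Gamma)$, and shows that $\liminf_{r\to0}W(y,r)>0$ for $\Hn$-a.e.\ $y\in\Gamma$.

By Lemma \ref{hess}, $\one_{\{u>0\}}u|D^2u|^2\,dx$ is a Radon measure, and it does not charge $\Gamma$. By the density theorem, its $(n-1)$-density vanishes at $\Hn$-a.e.\ $y\in\Gamma$. Likewise the $(n-1)$-density of $|D\chi|$ vanishes at $\Hn$-a.e.\ $y\in\Gamma\setminus\Gamma^*$.

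So, at $\Hn$-a.e.\ $y\in\Gamma$, every blow-up limit is planar. If $y\in\Gamma^*$, the limit of $\chi$ is the indicator of a fixed half-space, by De Giorgi's theorem. Then \eqref{planar} shows that the blow-up is $q(x\cdot\nu)^+$. If $y\notin\Gamma^*$, the limit of $\chi$ is constant. Then the blow-up is a wedge $\alpha|x\cdot\nu|$ with $\alpha^2\ge\liminf_{r\to0}W(y,r)>0$. The measures $r^{1-n}\mu(y+r\,\cdot)$ converge along the same sequence, to
\[
qF'(q^2)\,\Hn|_{\nu^\perp}\qquad\text{or}\qquad2\alpha F'(\alpha^2)\,\Hn|_{\nu^\perp},
\]
respectively.

By Lemma \ref{basic}(i), $\mu\le C\Hn|_\Gamma$. Hence at $\mu$-a.e.\ point, $\mu$ has positive lower and finite upper $(n-1)$-density, and each of its tangent measures is a multiple of $\Hn$ on a hyperplane. The Marstrand--Mattila criterion \cite[Theorem 16.7]{Ma} states that such a measure is $(n-1)$-rectifiable. As the density of $\mu$ is positive $\Hn$-a.e.\ on $\Gamma$, the density theorem gives $\Hn|_\Gamma\ll\mu$. So $\Gamma$ is rectifiable.

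A rectifiable measure has a density and a tangent plane almost everywhere. Since $\alpha\mapsto\alpha F'(\alpha^2)$ is injective, $\alpha$ and $\pm\nu$ do not depend on the sequence of radii. This gives the blow-up statement and \eqref{measure}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
Case (a) follows from Lemma \ref{basic}(v) and Theorem \ref{A}.

In case (b), $u_k$ is $C^2$. Multiplying \eqref{SP} by $2\nabla u_k\cdot\phi$ shows that $(u_k,\chi_k)$ satisfies \eqref{DV}. Testing \eqref{SP} with a cutoff function gives $\int_K\delta_k^{-1}\beta(u_k/\delta_k)\le C_K$ on compact sets $K$. So $\chi_k$ is bounded in $BV_{\rm loc}$, and $|K\cap\{s<\chi_k<1-s\}|\le C_{K,s}\delta_k$ for $s>0$. A subsequence of $\chi_k$ therefore converges in $L^1_{\rm loc}$ to a function $\chi$ with values in $\{0,1\}$, which equals $1$ on $\{u>0\}$.

The gradients converge strongly by the proof of Lemma \ref{basic}(v), in which the reaction term has a favourable sign. Hence $(u,\chi)$ is a variational solution. By Theorem \ref{A}, $\chi=\one_{\{u>0\}}$, so the whole sequence converges.
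\end{proof}

\appendix
\section{Proof of Lemma \ref{basic}}\label{app}

(i) Let $\zeta\ge0$ be a cutoff function. Test the equation with $\zeta\min\{(u-s)^+/s,1\}$ and let $s\to0$. Since $X=0$ a.e.\ on $\{u=0\}$, we get $-\int X\cdot\nabla\zeta\ge0$. Testing with $\psi(u-s)^+$ gives $\int X\cdot\nabla(u\psi)=0$. Thus $u$ is a nonnegative subsolution for the operator $\dv(a\nabla\,\cdot)$, with $1\le a\le C$. The bounds follow from the Caccioppoli inequality, from local boundedness \cite[Theorem 8.17]{GT}, and from testing $\mu$ with a cutoff function supported in $B_{3r/2}$.

\smallskip
(ii) Let $u^s=u\circ(\mathrm{id}+s\phi)$ and $\mathcal F(s)=\int_{\operatorname{supp}\phi}F(|\nabla u^s|^2)$. A change of variables and \eqref{DV} give $\mathcal F'(0)=\lambda\int\chi\dv\phi$. Since $\xi\mapsto F(|\xi|^2)$ is convex,
\[
\mathcal F(s)-\mathcal F(0)\ge2\int X\cdot\nabla(u^s-u)=-2\int(u^s-u)\,d\mu\ge-2L|s|\int|\phi|\,d\mu .
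\]
Using both signs of $s$, we get $\lambda|\int\chi\dv\phi|\le2L\int|\phi|\,d\mu$.

\smallskip
(iii) Let $v(r)=\int_{B_r(y)}\chi$, which is positive. Since $|X|\le C\chi$, we have $\mu(B_r)\le Cv'(r)$ for a.e.\ $r$. The isoperimetric inequality and (ii) give
\[
v^{1-1/n}\le C\big(|D\chi|(B_r)+v'\big)\le Cv' .
\]
Hence $v^{1/n}\ge cr$.

\smallskip
(iv) By (i) and (ii), $|D\chi|(B_{2r})\le C\theta_0r^{n-1}$. If $\theta_0$ is small, (iii) and the relative isoperimetric inequality show that $Z$ fills less than half of $B_{r/2}(x)$, for every $x\in B_r$. So each density point $x$ of $Z\cap B_r$ is the centre of a ball $B_\rho(x)$, with $\rho<r/2$, of which $Z$ fills exactly half. For this ball,
\[
c\rho^{n-1}\le|D\chi|(B_\rho(x))\le C\mu(B_\rho(x))\le\frac C\rho\int_{B_{2\rho}(x)}|\nabla u| .
\]
Since $|\nabla u|\le L$, it follows that $|\{|\nabla u|>c_0\}\cap B_{2\rho}(x)|\ge c\rho^n$ for a small $c_0$. Vitali's lemma gives the first assertion. The second follows from Chebyshev's inequality and (i), and is trivial if $\theta(4r)>\theta_0$.

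\smallskip
(v) Along a subsequence, $u_k\to u$ locally uniformly, and $\chi_k\to\chi$ in $L^1_{\rm loc}$ by (i) and (ii). Interior estimates give convergence in $C^2_{\rm loc}(\{u>0\})$. Testing with $\zeta\min\{u_k,s\}$ gives $\int_{\{u_k<s\}}\zeta|\nabla u_k|^2\le C_\zeta s$. Together these imply $\nabla u_k\to\nabla u$ in $L^2_{\rm loc}$, so \eqref{DV} passes to the limit.\qed

\end{document}
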